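\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\CT}{\mathbb{C}_T}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\isec}[2]{\langle #1,#2\rangle}

\title[Homotopy Hubbard Trees by counting lifts]{Homotopy Hubbard Trees for exponential maps\\ by counting lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pfrang, Rothgang and Schleicher on the existence and uniqueness of Homotopy Hubbard Trees for post-singularly finite exponential maps, and on the classification of these maps by their trees.

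We replace a tree by the lines that cross its edges, and we count parallel lifts of these lines. One inequality for this count gives uniqueness, excludes Levy cycles and, together with the Schwarz lemma, gives existence. The proof needs no dynamic rays, landing theorems or symbolic dynamics.
\end{abstract}

\maketitle

\section{Introduction}

This article is about exponential maps $E_\lambda(z)=\lambda e^z$ that are \emph{post-singularly finite}, which means that the orbit $P$ of the omitted value $0$ is a finite set. No finite tree in the plane contains $P$ and is invariant under such a map. Pfrang, Rothgang and Schleicher \cite{PRS} observed this and introduced \emph{Homotopy Hubbard Trees}, which are invariant only up to homotopy, together with their combinatorial counterparts, the \emph{abstract exponential Hubbard Trees}. We recall these notions in Definitions~\ref{def:HHT} and~\ref{def:abstract}. Our aim is a simple proof of their main result.

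\begin{Theorem}
Each post-singularly finite map $E_\lambda$ possesses a Homotopy Hubbard Tree, and any two of its Homotopy Hubbard Trees are homotopic, even ambient isotopic, relative to $P$. Each abstract exponential Hubbard Tree is realized by exactly one post-singularly finite map $E_\lambda$.
\end{Theorem}

The idea is as follows. Through each edge of a tree, draw a line from $\infty$ to $\infty$. The resulting system of lines $A$ determines the tree, and the tree is invariant exactly when $A$ is its own pullback. Let $w_n(a)$ be the number of lines in the $n$-th preimage of $A$ that are isotopic to $a$. An invariant tree is a Homotopy Hubbard Tree exactly when $w_n(a)$ is unbounded for every $a\in A$. If the $n$-th iterate maps a curve $c$ homeomorphically onto a curve $b$, then the intersection numbers satisfy
\[
w_n(a)\,\isec{a}{c}\le\isec{A}{b}.
\]
So a line with many parallel copies cannot cross $c$. We use this three times. For uniqueness, $c$ is a line of a second Homotopy Hubbard Tree. For existence, $c$ is a line of a later pullback of an arbitrary system. For realization, $c$ is a curve of a Levy cycle.

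Existence and uniqueness of the tree rest only on textbook facts about surfaces. The classification also uses the Thurston-type theorem of Hubbard, Schleicher and Shishikura \cite{HSS}, in the same role as in \cite{PRS}. No result of \cite{PRS} is assumed.

\medskip
\textit{Background and relevance.}
Hubbard Trees of polynomials go back to Douady and Hubbard \cite{DH}. For exponential maps, the proof in \cite{PRS} starts from the landing theory of dynamic rays \cite{SZ} and from results on kneading sequences \cite{LSV}. It finds the branch points by a triod algorithm, constructs rays that separate the vertices, and shows that accesses to the tree contain rays. All of these steps are absent here. Pfrang's thesis \cite{Pf} extends existence and uniqueness to all post-singularly finite entire functions, again by way of the escaping set. Hassler and Schleicher \cite{HS} construct combinatorial trees for exponential maps with infinite singular orbit.

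The work closest to ours in method is that of Belk, Lanier, Margalit and Winarski \cite{BLMW} on topological polynomials. From it we take the viewpoint of lifting trees and their dual arc systems. There, the invariant tree is supplied by the classical Hubbard Tree, whereas here it has to be constructed. Comparing intersection numbers before and after lifting is a familiar way to control obstructions; see \cite[Section~8]{BFH}, Pilgrim and Tan \cite{PT}, and Park \cite{Pa}. Related arguments for polynomials with a given Hubbard Tree appear in \cite[Section~5]{K} and \cite{WZ}. The length argument in Lemma~\ref{lem:fill} is the usual one against Levy cycles of holomorphic maps. Section~\ref{sec:class} follows the plan of \cite[Section~6]{PRS}, and the proof of Theorem~\ref{thm:inj} is essentially theirs. To our knowledge, the proofs of uniqueness and existence in Sections~\ref{sec:unique} and~\ref{sec:exist} are new.

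\medskip
\textit{Structure of the article.}
Section~\ref{sec:back} collects the facts about surfaces that we need. In Section~\ref{sec:HHT} we define Homotopy Hubbard Trees and translate the definition into the language of lines. Section~\ref{sec:unique} contains the counting inequality and the uniqueness proof, Section~\ref{sec:exist} the existence proof, and Section~\ref{sec:class} the classification. Section~\ref{sec:out} comments on the scope of the method.

\medskip
\textit{Notation and terminology.}
We write $\CC$ for the Riemann sphere and $g^n$ for the $n$-th iterate of $g$. Homeomorphisms of $\C$ are assumed to preserve orientation. In a tree $H$, the arc from $p$ to $q$ is $[p,q]_H$ or $[p,q]$. The \emph{branches} at $p$ are the closures of the components of $H\setminus\{p\}$, and their number is the \emph{degree} of $p$. \emph{Endpoints} have degree one and \emph{branch points} have degree at least three.

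\section{Background on curves in the punctured plane}\label{sec:back}

Most of our arguments are topological, so we work with the following class of maps.

\begin{Def}[Topological exponential maps]
A \emph{topological exponential map} is a map $g=\varphi\circ\exp$, where $\varphi$ is a homeomorphism of $\C$ that fixes $0$. It is \emph{post-singularly finite} if the set $P=P(g)=\{g^n(0):n\ge0\}$ is finite.
\end{Def}

Such a map is a covering of $\C\setminus\{0\}$ with deck group $2\pi i\Z$, and $g(z)\to0$ if and only if $\Re z\to-\infty$. The point $0$ is omitted, so it is not periodic. If $P$ is finite, then $|P|\ge2$ and $g$ is not injective on $P$.

\begin{conv}
From now on, $g$ is a post-singularly finite topological exponential map, and $X=\C\setminus P$ carries its hyperbolic metric. An \emph{isotopy} is an ambient isotopy of $\C$ that fixes every point of $P$.
\end{conv}

\begin{Def}[Lines, curves and lifts]
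A \emph{line} is a closed subset of $\C$ that is homeomorphic to $\R$ and avoids $P$. It is \emph{essential} if there are points of $P$ on both of its sides. A Jordan curve in $X$ is \emph{essential} if each side contains at least two points of $P\cup\{\infty\}$.

By a \emph{curve} we mean an essential line, an essential Jordan curve, or an open arc in $X$ that joins two different points of $P\cup\{\infty\}$. The \emph{intersection number} $\isec{b}{c}$ is the least number of points in which curves isotopic to $b$ and $c$ can meet.

A \emph{lift} of a line or curve $b$ under $g^n$ is a component of $g^{-n}(b)$ that is mapped homeomorphically onto $b$. If $n$ is not mentioned, then $n=1$.
\end{Def}

Every component of the preimage of a line is a lift and is again a line. An inessential line bounds a topological half-plane without points of $P$, and hence so do its lifts. Every isotopy lifts under $g$ to an isotopy, since the lift fixes $g^{-1}(P)\supset P$. Therefore the lifts of two isotopic curves are isotopic in pairs.

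\begin{Pro}[Standard facts]\label{pro:facts}\leavevmode
\begin{enumerate}
\item[(a)] Every curve is isotopic to a unique geodesic of $X$. Curves that are homotopic in $X$, with their ends kept at the punctures, are isotopic. Two distinct geodesic curves $b,c$ meet in exactly $\isec{b}{c}<\infty$ points.
\item[(b)] If two finite families of disjoint, pairwise non-isotopic essential lines represent the same isotopy classes, then one isotopy carries the first family to the second.
\item[(c)] On a sphere with three punctures, all simple arcs from a given puncture to itself that separate the other two punctures are isotopic.
\item[(d)] Only finitely many closed geodesics of $X$ have length below a given bound.
\item[(e)] A homeomorphism between finite trees in $\C$ extends to a homeomorphism of $\C$ if and only if it preserves the cyclic order of the branches at every branch point.
\item[(f)] Let $H\subset\C$ be a finite tree that contains $P$ and has all its endpoints in $P$. A homeomorphism of $\C$ that fixes $P$ pointwise and maps $H$ onto itself is isotopic to the identity.\qed
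\end{enumerate}
\end{Pro}

For (a), see \cite[Section~1.2]{FM} and \cite{Ep}. Parts (b) and (c) are \cite[Lemma~2.9 and Proposition~2.2]{FM}. Part (d) holds because the covering group is discrete and all closed geodesics meet a fixed compact set. Parts (e) and (f) come from the Schoenflies theorem and the Alexander trick; see \cite[Section~6]{BFH}.

\section{Homotopy Hubbard Trees and their dual lines}\label{sec:HHT}

We first recall the definitions of \cite{PRS}. Let $\CT=\C\cup\{-\infty\}$, where the sets $\{\Re z<-R\}\cup\{-\infty\}$ form a neighborhood basis of $-\infty$. Setting $\hat g(-\infty)=0$ extends $g$ to a continuous map $\hat g\colon\CT\to\C$.

A \emph{spanning tree} is a finite tree $H\subset\CT$ that contains $P$ and has all its endpoints in $P$. It is \emph{planar} if $H\subset\C$. Its \emph{vertices} are the points of $P$ and the branch points. They cut $H$ into closed arcs, the \emph{edges}. Each edge divides $P$ into two non-empty sets, and different edges give different partitions. Consequently, all homeomorphisms between two given spanning trees that fix $P$ pointwise act in the same way on edges and vertices.

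If $H$ is planar, then $\hat g^{-1}(H)$ consists of homeomorphic copies of the branches of $H$ at $0$, joined at $-\infty$. Let $H'$ be the smallest subtree of $\hat g^{-1}(H)$ that contains $P$. Two points of $P$ with the same image lie in different copies, so $H'$ contains $-\infty$ and has at least two branches there. The map $\hat g$ is injective on each of these branches. In particular, it sends vertices of $H'$ to vertices of $H$.

\begin{Def}[Homotopy Hubbard Trees]\label{def:HHT}
Two spanning trees $H$ and $\tilde H$ are \emph{homotopic} if the inclusion $H\to\CT$ can be deformed to a homeomorphism $H\to\tilde H$ through maps $H\to\CT$ that fix $P$ pointwise and send no other point into $P$.

A planar spanning tree $H$ is \emph{invariant} if it is homotopic to $H'$. Let $h\colon H\to H'$ be the final map of such a homotopy. Then $f=\hat g\circ h$ is the \emph{induced self-map} of $H$, and $v_T=h^{-1}(-\infty)$ is the \emph{singular point}. The \emph{marked points} are $v_T$ and the vertices. The map $f$ is \emph{expansive} if for any two marked points $p\ne q$ some image $f^n([p,q])$, $n\ge0$, contains $v_T$.

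A \emph{Homotopy Hubbard Tree} is an invariant tree whose induced self-map is expansive.
\end{Def}

An explicit map lets us dispose of the point $-\infty$.

\begin{Lem}[Moving $-\infty$ into the plane]\label{lem:j}
Let $\Pi=\{z\in\C:\Re z\ge-R\}$. There is a continuous injection $j\colon\CT\to\C$ that is homotopic to the identity of $\CT$ through maps that fix $\Pi$ pointwise and send $\CT\setminus\Pi$ into itself. On $\C$, it preserves orientation.
\end{Lem}

\begin{proof}
Let $j$ be the identity on $\Pi$. For $s>0$ and $y\in\R$ put
\[
j(-R-s+iy)=-R-\frac{s}{1+s}+\frac{iy}{1+s|y|},\qquad j(-\infty)=-R-1 .
\]
This map is injective. It is continuous at $-\infty$ because the imaginary part is at most $1/s$ in absolute value. For the homotopy, first replace $y$ by $y/(1+ts|y|)$ and then replace the real part by $-R-s/(1+ts)$, with $t$ running from $0$ to $1$ each time. During the second stage, $-\infty$ moves along $-R-1/t$.
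\end{proof}

We always choose $R$ so large that $P\subset\Pi$, and we enlarge it when convenient. Then $H^*:=j(H')$ is a planar spanning tree homotopic to $H'$. Also, composing with $j$ for large $R$ shows that homotopic planar trees are homotopic within $\C$.

\begin{Def}[Systems and dual families]
A \emph{system} is a set of isotopy classes of essential lines with pairwise intersection number zero. It is \emph{filling} if any two points of $P$ are separated by one of its lines.

A \emph{dual family} of a planar spanning tree $H$ is a finite family of disjoint lines such that each line meets $H$ in just one point, where it crosses the interior of an edge, and every edge is crossed at least once.
\end{Def}

By Proposition~\ref{pro:facts}(a), a system can be represented by disjoint lines, and we often identify it with such representatives. Two disjoint essential lines that induce the same partition of $P$ bound a strip without points of $P$, so they are isotopic. This has two consequences. First, a system has at most
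\[
K:=2^{|P|}
\]
elements. Second, all lines of a dual family that cross an edge $e$ belong to one class $a_e$. The classes $a_e$ are distinct and form a filling system $A(H)$.

The following duality is well known for isotopy classes of trees (compare \cite[Section~2]{BLMW}). We include a proof because Definition~\ref{def:HHT} is phrased in terms of homotopy.

\begin{Pro}[Trees and filling systems]\label{pro:dual}
Every planar spanning tree $H$ has a dual family, and $A(H)$ does not depend on its choice. Every filling system has the form $A(H)$. For planar spanning trees $H$ and $\tilde H$, the following are equivalent: they are homotopic; $A(H)=A(\tilde H)$; they are isotopic.
\end{Pro}

\begin{proof}
The set $\CC\setminus H$ is a disk, and each edge is accessible from both sides. Choose an interior point of each edge and join these points to $\infty$ from both sides by disjoint arcs. This gives a dual family.

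Given a filling system, choose a point on each line and a center in each complementary region. If the region contains a point of $P$, let that point be the center. Join each center by a star, inside its region, to the chosen points on the boundary. Since each line separates the plane, the result is a tree. A region without a point of $P$ has at least three sides, because the lines are essential and pairwise non-isotopic. So we have a spanning tree whose vertices are the centers, and the given lines are dual to it.

Suppose that $H$ and $\tilde H$ have dual families that represent the same system. By Proposition~\ref{pro:facts}(b), we may assume that the families coincide and have one line per edge. After sliding along the lines, both trees cross them at the same points. In each region the two trees are now stars with the same ends, and a point of $P$ in the region is the center of both. By the Schoenflies theorem and the Alexander trick, the stars are isotopic relative to this point and to the boundary of the region. Hence the trees are isotopic. Isotopic trees are clearly homotopic.

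Finally, let $H$ and $\tilde H$ be homotopic, with arbitrary dual families. Let $a$ and $\tilde a$ be the geodesics isotopic to the lines through two corresponding edges. They induce the same partition $P=P_1\sqcup P_2$. Consider the arcs in $H$ that join two points of $P_1$ and contain no further point of $P$. Each is homotopic to the corresponding arc in $\tilde H$, so it has intersection number zero with both $a$ and $\tilde a$. The geodesics isotopic to these arcs, together with $P_1$, thus form a compact connected set $Y_1$ disjoint from $a\cup\tilde a$. Define $Y_2$ in the same way. Both $a$ and $\tilde a$ separate $Y_1$ from $Y_2$. Hence the component of $\CC\setminus(Y_1\cup Y_2)$ containing $\infty$ is an annulus that contains both lines. Removing $\infty$ from it leaves, topologically, a sphere with three punctures. So $a=\tilde a$ by Proposition~\ref{pro:facts}(c) and (a). The case $H=\tilde H$ shows that $A(H)$ is well defined.
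\end{proof}

\begin{Def}[Pullbacks and weights]
The \emph{pullback} $g^*A$ of a system $A$ is the set of classes of essential lifts of its lines. We write $A_n=(g^*)^nA$. The \emph{weight} $w^A_n(a)$ of $a\in A_n$ is the number of lifts under $g^n$ of the lines of $A$ that belong to the class $a$. Here each class of $A$ is represented by one line.
\end{Def}

Lifts of disjoint lines are disjoint, so $g^*A$ is a system. Inessential lines have only inessential lifts, so $A_n$ consists of the classes of all essential lifts under $g^n$.

\begin{Lem}[Invariance in terms of lines]\label{lem:lift}
Let $L$ be a dual family of $H$. For large $R$, the essential lifts of the lines of $L$ are those that meet $H'$, and they form a dual family of $H^*$. Hence the pullback of a filling system is filling, and $H$ is invariant if and only if $g^*A(H)=A(H)$.
\end{Lem}

\begin{proof}
The lines of $L$ avoid a neighborhood of $0$. So we may assume that all their lifts lie in the interior of $\Pi$, where $H'$ and $H^*$ agree. Each lift meets $\hat g^{-1}(H)$ in exactly one point. If this point is not in $H'$, then the lift misses the connected set $H^*\supset P$ and is inessential. Otherwise the point is not a vertex of $H'$, since its image is not a vertex of $H$, and the lift crosses an edge there. This happens for finitely many lifts, as $\hat g$ is finite-to-one on $H'$. Every edge of $H'$ is crossed because its image contains an edge of $H$. Thus $g^*A(H)=A(H^*)$, and the remaining claims follow from Proposition~\ref{pro:dual}.
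\end{proof}

If $g^*A=A$, we call $a\in A$ \emph{growing} when the sequence $w^A_n(a)$ is unbounded.

\begin{Lem}[Expansivity in terms of lines]\label{lem:exp}
Let $H$ be an invariant tree and $A=A(H)$. Then $0$ is an endpoint of $H$; let $a_0\in A$ be dual to the edge at $0$. The tree $H$ is a Homotopy Hubbard Tree if and only if every line of $A$ is growing. In this case every line of $A$ is isotopic to a lift of $a_0$ under some iterate of $g$.
\end{Lem}

\begin{proof}
The induced self-map $f$ agrees with $g$ on $P$ and is locally injective at these points. So the degree does not decrease along the orbit of $0$. This orbit contains an endpoint, and hence $0$ is an endpoint.

The map $f$ sends marked points to vertices and is injective on each branch at $v_T$. So it maps each edge $e$ along a non-empty sequence of edges. Let $M(e,e')$ count how often this sequence runs through $e'$. The edges $e$ and $h(e)$ induce the same partition of $P$, so by Lemma~\ref{lem:lift}, $M(e,e')$ is also the number of lifts of $a_{e'}$ in the class $a_e$. The entries of the matrix $M^n$ have the same two meanings for $f^n$ and $g^n$. In particular, $w_n^A(a_e)$ is the \emph{length} of the path $f^n(e)$, that is, its number of edges counted with repetition.

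Suppose that $f$ is not expansive. Then there is an edge $e$ none of whose images contains $v_T$. All iterates of $f$ are injective on $e$, so the lengths are bounded by the number of edges of $H$, and $a_e$ is not growing.

Suppose that $f$ is expansive. For every edge $e$, some $f^n(e)$ contains $v_T$. Then $f^{n+1}(e)$ contains $0$ and therefore runs through the edge at $0$. This proves the last claim. The lengths of the paths $f^n(e)$ do not decrease. If they were bounded, they would be eventually constant, and there would be a cycle of edges each of which is mapped homeomorphically onto the next. All ends of these edges would be periodic. But one of the edges contains $0$, as we have just seen, and $0$ is not periodic.
\end{proof}

\section{The counting inequality: uniqueness of the tree}\label{sec:unique}

For a system $A$ and a curve $b$, let $\isec{A}{b}=\sum_{a\in A}\isec{a}{b}$.

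\begin{Lem}[Counting inequality]\label{lem:count}
Let $A$ be a filling system, and let $b$ and $c$ be curves such that $c$ is isotopic to a lift of $b$ under $g^n$. Then
\[
w^A_n(a)\,\isec{a}{c}\le\isec{A}{b}\qquad\text{for all }a\in A_n .
\]
\end{Lem}

\begin{proof}
Represent $A$ and $b$ by geodesics, moving $b$ to a disjoint parallel line if it belongs to $A$. Then $b$ meets the lines of $A$ in $\isec{A}{b}$ points. Since isotopies lift, we may assume that $c$ is a lift of this curve $b$. As $g^n\colon c\to b$ is bijective, $c$ meets the lifts of the lines of $A$ in exactly $\isec{A}{b}$ points. Among these disjoint lifts, $w^A_n(a)$ belong to the class $a$, and each of those meets $c$ at least $\isec{a}{c}$ times.
\end{proof}

\begin{Cor}[Deep lifts avoid the dual lines]\label{cor:avoid}
Let $H$ be a Homotopy Hubbard Tree and $F$ a finite set of curves. Suppose that, for every $n$, the curve $c$ is isotopic to a lift under $g^n$ of a member of $F$. Then $\isec{a}{c}=0$ for all $a\in A(H)$.
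\end{Cor}

\begin{proof}
In Lemma~\ref{lem:count}, with $A=A(H)$ and $b\in F$, the right side is bounded. The weights are unbounded by Lemma~\ref{lem:exp}.
\end{proof}

\begin{Thm}[Uniqueness of the tree]\label{thm:unique}
Any two Homotopy Hubbard Trees $H$ and $\tilde H$ of $g$ are isotopic.
\end{Thm}

\begin{proof}
Let $A$ and $\tilde A$ be their systems, and let $a_0\in A$ and $\tilde a_0\in\tilde A$ be dual to the edges at $0$. Since $\tilde A_n=\tilde A$ for all $n$, Corollary~\ref{cor:avoid} with $F=\tilde A$ gives $\isec{a_0}{\tilde a_0}=0$. Both lines separate $0$ from the rest of $P$, so $a_0=\tilde a_0$. By Lemmas~\ref{lem:lift} and~\ref{lem:exp}, each of $A$ and $\tilde A$ consists of the essential iterated lifts of this line. Thus $A=\tilde A$, and Proposition~\ref{pro:dual} applies.
\end{proof}

\section{Heavy lines: existence of the tree}\label{sec:exist}

In this section $g=E_\lambda$ is holomorphic. We pull back an arbitrary filling system many times and keep only the lines of large weight. The first step is to see that enough lines remain.

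\begin{Lem}[Heavy lines fill]\label{lem:fill}
For every filling system $A$ and every $C\ge0$, there is an $n$ such that the system $\{a\in A_n:w^A_n(a)>C\}$ is filling.
\end{Lem}

\begin{proof}
Let $T_0$ be a tree with $A(T_0)=A$, and let $L_0$ be a dual family with one line per edge. Define $T_{n+1}=T_n^*$, and let $L_{n+1}$ consist of the essential lifts of the lines of $L_n$. At each step, choose $R$ so large that Lemma~\ref{lem:lift} applies and that $\Pi$ contains every arc in $T_n'\setminus\{-\infty\}$ between points of $P$. Then $L_n$ is a dual family of $T_n$ with $w^A_n(a)$ lines in the class $a$.

For distinct $p,q\in P$, let $d_n(p,q)$ be the number of lines of $L_n$ that cross $[p,q]_{T_n}$, or equivalently that separate $p$ from $q$. Let $m_n\ge1$ be the minimum of these numbers. The lines of $L_n$ fall into at most $K$ classes, so it suffices to find an $n$ with $m_n>KC$.

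If $[p,q]_{T_n'}$ contains $-\infty$, then its two halves are mapped homeomorphically onto $[g(p),0]_{T_n}$ and $[0,g(q)]_{T_n}$, and so
\begin{equation}\label{eq:fold}
d_{n+1}(p,q)=d_n(g(p),0)+d_n(0,g(q))\ge2m_n .
\end{equation}
Otherwise it equals $[p,q]_{T_{n+1}}$ and is mapped homeomorphically onto $[g(p),g(q)]_{T_n}$, and so
\begin{equation}\label{eq:nofold}
d_{n+1}(p,q)=d_n(g(p),g(q))\ge m_n .
\end{equation}
Thus $m_n$ does not decrease. Assume for a contradiction that $m_n=m$ for all $n\ge n_0$.

Let $N>n_0$, and choose an arc $\alpha_N=[p,q]_{T_N}$ with $d_N(p,q)=m$. Since $2m>m$, we are in case~\eqref{eq:nofold}, and the same applies to the image arc, and so on. We obtain arcs $\alpha_n\subset T_n$ for $n_0\le n\le N$ that join two points of $P$ and cross $m$ lines of $L_n$, with homeomorphisms $g\colon\alpha_{n+1}\to\alpha_n$. By minimality of $m$, these arcs meet $P$ only in their ends. For $n<N$ the ends are values of $g$, so they differ from $0$.

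There are finitely many possibilities for $\alpha_{n_0}\subset T_{n_0}$. For each of them fix, independently of $N$, a closed Jordan neighborhood $D_{n_0}$ that contains no further point of $P$. Inductively, for $n<N$ the disk $D_n$ avoids $0$, so it lifts homeomorphically to a disk $D_{n+1}\supset\alpha_{n+1}$. Since $g(P)\subset P$, this disk again meets $P$ only in the two ends of the arc. For $n<N$, the curve $\partial D_n$ separates two points of $P$ from $0$ and $\infty$, so it is essential. Let $\ell_n$ be the length of the geodesic isotopic to it.

The holomorphic covering $g\colon\C\setminus g^{-1}(P)\to X$ is a local hyperbolic isometry. The inclusion $\C\setminus g^{-1}(P)\subsetneq X$ strictly decreases lengths, by the Schwarz lemma. Lifting the geodesics therefore gives
\[
\ell_{n_0}>\ell_{n_0+1}>\dots>\ell_{N-1}.
\]
So $X$ has $N-n_0$ distinct closed geodesics whose lengths are bounded independently of $N$. For large $N$ this contradicts Proposition~\ref{pro:facts}(d).
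\end{proof}

\begin{Thm}[Existence of the tree]\label{thm:exist}
Every post-singularly finite map $g=E_\lambda$ has a Homotopy Hubbard Tree.
\end{Thm}

\begin{proof}
We first find a filling system that contains its own pullback. Take any filling system $A$ and put
\[
C=\max\{\isec{A}{b}: b\in A_1\cup\dots\cup A_K\}.
\]
By Lemma~\ref{lem:fill}, $S=\{a\in A_n:w^A_n(a)>C\}$ is filling for some $n$. Let $1\le k\le K$. Every $c\in S_k\subset A_{n+k}$ is a lift under $g^n$ of some $b\in A_k$. For $a\in S$, Lemma~\ref{lem:count} gives $w_n^A(a)\isec{a}{c}\le C$, and hence $\isec{a}{c}=0$. So $S\cup S_k$ is a system, and so are its pullbacks $S_l\cup S_{l+k}$. It follows that the $K+1$ nested sets
\[
U^{(k)}=S\cup S_1\cup\dots\cup S_k\qquad(0\le k\le K)
\]
are filling systems. Each has at most $K$ elements, so $U^{(k)}=U^{(k+1)}$ for some $k<K$. Then $g^*U^{(k)}\subset U^{(k)}$.

Now let $W$ be a filling system with $g^*W\subset W$ that has as few elements as possible. The system $g^*W$ is also filling and contains its own pullback, so $g^*W=W$. Let $G\subset W$ be the set of growing lines. Apply Lemma~\ref{lem:fill} to $W$, with $C$ a bound for all weights of the lines in $W\setminus G$. This shows that $G$ is filling. If $a\in W$ is a lift of $b\in W$, then $w^W_{n+1}(a)\ge w^W_n(b)$, and so $g^*G\subset G$. By minimality, $G=W$.

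By Proposition~\ref{pro:dual} there is a tree $H$ with $A(H)=W$. It is invariant by Lemma~\ref{lem:lift}, and it is a Homotopy Hubbard Tree by Lemma~\ref{lem:exp}.
\end{proof}

\section{Classification by abstract Hubbard Trees}\label{sec:class}

The combinatorial model of \cite{PRS} is the following.

\begin{Def}[Abstract exponential Hubbard Trees]\label{def:abstract}
An \emph{abstract exponential Hubbard Tree} is a finite tree $H$ with a continuous self-map $f$, a point $v_T$, labels and cyclic orders, as follows. The \emph{marked points} are the branch points and the points on the orbit of $v_T$.
\begin{enumerate}
\item The point $v_T$ is the unique point at which $f$ is not locally injective.
\item The point $f(v_T)$ is strictly preperiodic, and every endpoint lies on the orbit of $v_T$.
\item The map $f$ is expansive in the sense of Definition~\ref{def:HHT}.
\item The components $B_k$ of $H\setminus\{v_T\}$ carry distinct labels $k\in\Z$, with $f(v_T)\in B_0$.
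\item The branches at each marked point are cyclically ordered; at $v_T$ the order is that of the labels. The map $f$ preserves the cyclic order at each marked point other than $v_T$.
\end{enumerate}
Two such trees are \emph{equivalent} if some homeomorphism between them conjugates the maps on the marked points and preserves the labels and the cyclic orders.
\end{Def}

A Homotopy Hubbard Tree $H$ of $g$ carries this structure. Since $0$ is an endpoint, the components of $g^{-1}(H\setminus\{0\})$ are translates of each other. We number them so that
\begin{equation}\label{eq:sheets}
H_k=H_0+2\pi ik,\qquad 0\in H_0 .
\end{equation}
The non-empty sets $B_k=h^{-1}(H_k)$ are the components of $H\setminus\{v_T\}$. There are at least two, and near $v_T$ all are mapped into the edge at $0$, which gives (1). Conditions (2)--(4) are clear. The cyclic orders come from the plane. By Proposition~\ref{pro:dual}, an isotopy carries $H$ to $H^*$. It acts on edges as $j\circ h$ does, so $j\circ h$ preserves cyclic orders. Now (5) follows, because $g$ and $j$ preserve orientation and the sets $j(H_k)$ leave $j(-\infty)$ counterclockwise in the order of increasing $k$.

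We say that $g$ \emph{realizes} this abstract tree and all equivalent ones. The choice of $h$ is irrelevant: for another choice $\tilde h$, the map $\tilde h^{-1}\circ h$ fixes all vertices, hence all images of marked points, and it is therefore an equivalence.

\begin{remark}
In \cite{PRS} the labels are read off from a preperiodic dynamic ray $\gamma$ landing at $0$. The preimage of $\gamma$ cuts the plane into strips, which are numbered as in \eqref{eq:sheets}, and a point of $P$ is labeled by its strip. This gives the same labels as ours. Indeed, $\gamma$ is a lift of each of its finitely many forward images, so $\isec{a_0}{\gamma}=0$ by Corollary~\ref{cor:avoid}. The side of $a_0$ that contains $0$ contains no other point of $P$ and meets $H$ in a single arc. Hence $\gamma$ is isotopic to an open arc disjoint from $H$. For that arc, the $k$-th strip contains $H_k$, and the lifted isotopy does not move $P$.
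\end{remark}

\begin{Def}[Thurston equivalence and Levy cycles]
A \emph{Thurston equivalence} from $g$ to $\tilde g$ is a pair of homeomorphisms $\varphi_0,\varphi_1$ of $\C$ that map $P(g)$ onto $P(\tilde g)$, are isotopic relative to $P(g)$, and satisfy $\varphi_0\circ g=\tilde g\circ\varphi_1$. A \emph{Levy cycle} of $g$ is a cyclic sequence of disjoint essential Jordan curves, each of which is isotopic to a lift of the next.
\end{Def}

\begin{Thm}[Characterization of exponential maps, {\cite[Theorem~2.4]{HSS}}]\label{thm:HSS}
A post-singularly finite topological exponential map without Levy cycles is Thurston equivalent to a post-singularly finite map $E_\lambda$. If two such maps $E_\lambda$ and $E_\mu$ are Thurston equivalent, then $\lambda=\mu$.\qed
\end{Thm}

Suppose that homeomorphisms satisfy $\varphi_0\circ g=\tilde g\circ\varphi_1$. Then $\varphi_0$ fixes the omitted value $0$. Its lift $\varphi_1$ therefore commutes with $z\mapsto z+2\pi i$ and extends to a homeomorphism of $\CT$. If also $\varphi_1(0)=0$, then in the notation of \eqref{eq:sheets},
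\begin{equation}\label{eq:labels}
\varphi_1(H_k)=\tilde H_k\quad\text{for all }k\in\Z,\qquad\text{where }\tilde H=\varphi_0(H).
\end{equation}

\begin{Lem}[Transport of trees]\label{lem:transport}
Let $(\varphi_0,\varphi_1)$ be a Thurston equivalence from $g$ to $\tilde g$, and let $H$ be a Homotopy Hubbard Tree of $g$. Then $\tilde H=\varphi_0(H)$ is a Homotopy Hubbard Tree of $\tilde g$, and the two abstract trees are equivalent.
\end{Lem}

\begin{proof}
The tree $\tilde H$ is isotopic to $\varphi_1(H)$, which is homotopic to $\varphi_1(H')=\tilde H'$. The final map of this homotopy is $\varphi_1\circ h\circ\varphi_0^{-1}$, so the induced self-map is $\varphi_0\circ f\circ\varphi_0^{-1}$. The conjugacy $\varphi_0$ preserves cyclic orders, and it preserves labels by \eqref{eq:labels}.
\end{proof}

The final maps of an isotopy and of its lift form a Thurston equivalence from $g$ to itself. So Theorems~\ref{thm:unique} and~\ref{thm:exist} show that each post-singularly finite $E_\lambda$ realizes exactly one abstract tree, up to equivalence.

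\begin{Thm}[The tree determines the map]\label{thm:inj}
If $E_\lambda$ and $E_\mu$ realize the same abstract exponential Hubbard Tree, then $\lambda=\mu$.
\end{Thm}

\begin{proof}
Let $H$ and $\tilde H$ be their Homotopy Hubbard Trees, and let $P=P(E_\lambda)$. By Proposition~\ref{pro:facts}(e), the equivalence $H\to\tilde H$ extends to a homeomorphism $\varphi_0$ of $\C$. We have $\varphi_0(0)=0$ and $\varphi_0(\lambda)=\mu$. So there is a homeomorphism $\varphi_1$ with $\varphi_0\circ E_\lambda=E_\mu\circ\varphi_1$ and $\varphi_1(0)=0$.

Let $p\in P\cap H_k$. Then $\varphi_0(p)\in\tilde H_k$ because labels are preserved, and $\varphi_1(p)\in\tilde H_k$ by \eqref{eq:labels}. The map $E_\mu$ is injective on $\tilde H_k$ and sends both points to $\varphi_0(E_\lambda(p))$. Hence $\varphi_0=\varphi_1$ on $P$.

It follows that $\varphi_1(H)$ is homotopic to $\varphi_1(H')=\tilde H'$, and thus to $\tilde H$. By Proposition~\ref{pro:dual}, $\varphi_1$ is isotopic relative to $P$ to a homeomorphism that maps $H$ onto $\tilde H$. By Proposition~\ref{pro:facts}(f), that homeomorphism is isotopic to $\varphi_0$. So $(\varphi_0,\varphi_1)$ is a Thurston equivalence, and $\lambda=\mu$ by Theorem~\ref{thm:HSS}.
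\end{proof}

\begin{Thm}[Realization of abstract trees]\label{thm:real}
Every abstract exponential Hubbard Tree $(H,f)$ is realized by a post-singularly finite map $E_\mu$.
\end{Thm}

\begin{proof}
A locally injective map from an arc to a tree is injective, so $f$ is injective on each $B_k$. It is injective on $B_k\cup\{v_T\}$ as well, since otherwise $H$ would contain a Jordan curve. Hence $v_T$ is not an endpoint, and it is the only preimage of $f(v_T)$. The orbit $Q$ of $f(v_T)$ thus contains all endpoints. It does not contain $v_T$, because $f(v_T)$ is not periodic. So the degree does not decrease along $Q$, and $f(v_T)$ is an endpoint.

Embed $H$ in $\C$ with the prescribed cyclic orders and with $f(v_T)=0$. Put $\lambda=f(0)\neq0$, and number the components $H_k$ of $E_\lambda^{-1}(H\setminus\{0\})$ as in \eqref{eq:sheets}. (This auxiliary map $E_\lambda$ need not be post-singularly finite.) We take a logarithm of $f$, with the branch prescribed by the labels:
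\[
\iota\colon H\to\CT,\qquad \iota=(E_\lambda|_{H_k})^{-1}\circ f\ \text{ on }B_k,\qquad \iota(v_T)=-\infty .
\]
Then $\iota$ is an embedding with $\hat E_\lambda\circ\iota=f$ and $\iota(0)=0$. Choose $j$ as in Lemma~\ref{lem:j} so that it fixes $\iota(Q)$ pointwise. By condition (5), the embedding $j\circ\iota\colon H\to\C$ preserves all cyclic orders, including the one at $v_T$. So it extends to a homeomorphism $\psi$ of $\C$, and $\psi(0)=0$. Define
\[
g=\psi\circ E_\lambda,\qquad T=\psi(H).
\]
Then $g$ is a topological exponential map with $\hat g\circ\iota=\psi\circ f$. Since $\psi=\iota$ on $Q$, we get $P(g)=\iota(Q)=\psi(Q)$. Both $T$ and $\iota(H)$ are therefore spanning trees. As $\iota(H)\subset\hat g^{-1}(T)$, we have $T'=\iota(H)$ and $T=j(T')$. By Lemma~\ref{lem:j}, $T$ is invariant, with $h=\iota\circ\psi^{-1}$ and induced self-map $\psi\circ f\circ\psi^{-1}$. The components of $g^{-1}(T\setminus\{0\})$ are the sets $H_k$, so the labels are correct too. Thus $T$ is a Homotopy Hubbard Tree of $g$, and $g$ realizes $(H,f)$.

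Suppose that $g$ has a Levy cycle $F$, and let $c\in F$. The curve $c$ surrounds two points of $P(g)$, and some line $a\in A(T)$ separates them. A line disjoint from $c$ lies outside $c$ and cannot do this, so $\isec{a}{c}>0$. This contradicts Corollary~\ref{cor:avoid}. By Theorem~\ref{thm:HSS}, $g$ is Thurston equivalent to some $E_\mu$, and $E_\mu$ realizes $(H,f)$ by Lemma~\ref{lem:transport}.
\end{proof}

Theorems~\ref{thm:unique}, \ref{thm:exist}, \ref{thm:inj} and~\ref{thm:real} together prove the Main Theorem. They also show that passing from a map to its tree is a bijection from the post-singularly finite maps $E_\lambda$ to the equivalence classes of abstract exponential Hubbard Trees.

\section{Outlook}\label{sec:out}

The proof in \cite{PRS} yields information beyond the Main Theorem that ours does not, notably an algorithm that computes the tree from an external address. In return, our argument needs no knowledge of the escaping set, and the construction of the tree uses the complex structure only once, in Lemma~\ref{lem:fill}.

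It would be interesting to carry the method over to other post-singularly finite entire functions, for which a Levy criterion is given in the recent preprint \cite{vS}. The proof of the counting inequality uses only the covering property. However, Lemmas~\ref{lem:exp} and~\ref{lem:fill} and Theorem~\ref{thm:unique} use that there is a single singular value and that it is omitted, so they would need substitutes.

\end{document}
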